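\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ctx}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
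\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\supp}{supp}

\title{Chordal context-specific models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the log-linear models for which the context-specific Hammersley--Clifford theorem holds for all distributions, including those with zeros. Alexandr, Duarte and Vill proved this theorem for balanced CStrees. We attach to a model one undirected graph for each outcome. A model defined by saturated independence statements satisfies the theorem if and only if these graphs are chordal and the neighborhood of each variable is determined by the values of its neighbors. This class needs no ordering of the variables and strictly contains the balanced CStree models. For its members the saturated statements give a Gr\"obner basis, and each context-specific independence statement is decided by separation in a single graph. We also extend the Geiger--Meek--Sturmfels characterizations of decomposability, and show by example that the Markov basis property alone no longer forces chordality.
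\end{abstract}

\maketitle

\section{Introduction}

An undirected graphical model for discrete random variables $X_1,\dots,X_n$ can be described by a factorization or by conditional independence statements. For positive distributions the two descriptions agree, by the Hammersley--Clifford theorem \cite{L96}. Geiger, Meek and Sturmfels showed that they agree for all distributions exactly when the graph is chordal. They also characterized chordality through Markov bases, through rationality of the maximum likelihood estimator (MLE), and through factorization of limits \cite[Theorem 4.4]{GMS06}.

A context-specific independence (CSI) statement asserts independence only for particular values of the conditioning variables. Alexandr, Duarte and Vill carried the positive half of the theory over to such statements. Their \emph{decomposable CSmodels} are the models of balanced CStrees. For these they proved that a distribution factorizes if and only if it satisfies the saturated CSI statements of the model, and that the binomials of these statements form a Markov basis \cite[Theorems 1.1 and 5.3]{ADV}. Their condition is sufficient, and it presupposes a fixed order of the variables. In this article we replace it by a necessary and sufficient one.

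Let $\MM$ be a log-linear model. Throughout, we assume that $\MM$ contains all positive product distributions, as every model defined by CSI statements does. For an outcome $x$, the \emph{outcome graph} $G_x$ joins $i$ and $j$ unless $X_i$ and $X_j$ are independent in $\MM$ when the other variables take their values in $x$. A family of graphs $(G_x)$ is \emph{consistent} if each vertex $i$ has the same neighbors in $G_z$ as in $G_x$ whenever $z$ agrees with $x$ on the neighbors of $i$ in $G_x$. A \emph{chordal CSmodel} is the model defined by the missing edges of a consistent family of chordal graphs. A distribution \emph{factorizes according to $\MM$} if it is a product of nonnegative weights attached to those contexts whose indicator functions lie in the linear space defining $\MM$.

\begin{theorem}[Context-specific Hammersley--Clifford, with converse]\label{thm:main}
The following are equivalent for a log-linear model $\MM$.
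\begin{enumerate}
\item $\MM$ is a chordal CSmodel.
\item A distribution, possibly with zeros, factorizes according to $\MM$ if and only if the binomials of the saturated CSI statements of $\MM$ vanish at it.
\item Every limit of distributions in $\MM$ factorizes according to $\MM$.
\end{enumerate}
In this case these binomials form a Gr\"obner basis of the toric ideal of $\MM$ with squarefree leading terms. In particular, they form a Markov basis.
\end{theorem}

The next result locates the models of \cite{ADV} in this class. The inclusion is strict already for four variables (Example~\ref{ex:new}).

\begin{theorem}\label{thm:cstree}
The decomposable CSmodels are exactly the chordal CSmodels whose outcome graphs have a common perfect ordering.
\end{theorem}

In a chordal CSmodel, a statement $X_A\ind X_B\mid X_C=x_C$, saturated or not, holds if and only if $C$ separates $A$ from $B$ in $G_x$ (Theorem~\ref{thm:sep}). Here $x$ is any one outcome extending $x_C$.

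By analogy with \cite{GMS06}, one expects the Markov basis property alone to characterize chordal CSmodels. This is false (Example~\ref{ex:bowtie}). The next theorem gives the statements that do hold. A \emph{refinement} of $\MM$ is obtained by splitting values of the variables and keeping the same saturated statements. We call $\MM$ \emph{graphical} if it allows a weight on the context $X_K=x_K$ for every $x$ and every maximal clique $K$ of $G_x$. All undirected graphical models have this property.

\begin{theorem}\label{thm:markov}
The following are equivalent for a log-linear model $\MM$.
\begin{enumerate}
\item $\MM$ is a chordal CSmodel.
\item The saturated CSI statements of $\MM$ give a Markov basis, and the MLE is rational.
\item $\MM$ is defined by saturated CSI statements, and in every refinement of $\MM$ the saturated CSI statements give a Markov basis.
\item $\MM$ is graphical and its toric ideal is generated by quadrics.
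\item $\MM$ is graphical and its MLE is rational.
\end{enumerate}
\end{theorem}

We do not give a combinatorial description of the non-graphical models that have the Markov basis property. Example~\ref{ex:bowtie} shows that it cannot depend only on which outcome graphs occur.

Earlier work on undirected context-specific models includes the interaction models of H{\o}jsgaard \cite{H04}, where graphs are instantiated by contexts, and the stratified graphical models of \cite{NPKC14}. Eriksen \cite{E05} introduced a broad class of log-linear models with closed-form MLE, formulated by independence of events. A context-specific factorization theorem for positive distributions is given in \cite{EBS13}. Our consistency condition resembles those of Baddeley and M{\o}ller for point processes with configuration-dependent neighbors \cite{BM89}. Quadratic Gr\"obner bases for balanced staged trees are known \cite{AD21,GMN22}, and we take from \cite{GMN22} the idea of using a reverse lexicographic order on the leaves of a tree. For hierarchical models, the equivalence of (1) and (3) in Theorem~\ref{thm:main} is essentially Vorob'ev's theorem \cite{V62}. Our converse arguments adapt two classical obstructions: the cycle inequalities of the cut polytope \cite{BM86}, which underlie the example of Moussouris \cite{M74}, and the quartics of the four-cycle model \cite{GMS06}.

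Section~\ref{sec:prelim} collects background. Section~\ref{sec:examples} defines chordal CSmodels and gives examples in three and four variables. In Section~\ref{sec:comb} we study how outcome graphs vary with the outcome and prove Theorem~\ref{thm:cstree}. Theorems~\ref{thm:main} and~\ref{thm:markov} are proved in Section~\ref{sec:algebra}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The variable $X_i$ takes $d_i\ge2$ values, and $\RR=\prod_{i\in[n]}[d_i]$ is the set of outcomes. In examples, binary variables take the values $0,1$. For $x,z\in\RR$ put $D(x,z)=\{i:x_i\ne z_i\}$. A \emph{context} is a set $\ctx{x_K}=\{z\in\RR:z_K=x_K\}$, and we say that it \emph{fixes} the elements of $K$. The indicator function of a context $c$ is $\one_c$. We write $\Delta$ for the closed probability simplex on $\RR$ and $\Delta^\circ$ for its interior. For $f\in\Delta$, the probability of $\ctx{x_K}$ is $f(x_K)$.

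\subsection{Context-specific independence statements}
Let $A,B,C\subseteq[n]$ be disjoint. A distribution $f\in\Delta$ satisfies $X_A\ind X_B\mid X_C=x_C$ if the $2\times2$ minors of the matrix $(f(y_Ay_Bx_C))_{y_A,y_B}$ vanish. A statement that also conditions on a vector $X_S$ is the conjunction of such statements over the values of $X_S$, so it needs no separate treatment. The statement is \emph{saturated} if $A\cup B\cup C=[n]$. Its minors are then the binomials
\begin{equation}\label{eq:swap}
p_yp_z-p_{y'}p_{z'},\qquad y,z\in\ctx{x_C},
\end{equation}
in $\R[p_x:x\in\RR]$, where $y',z'$ arise from $y,z$ by swapping the coordinates in $A$.

\subsection{Log-linear models}
Let $V\subseteq\R^{\RR}$ be a subspace that is spanned by integer vectors and contains all functions of a single coordinate. Its log-linear model is $\MM=\{f\in\Delta^\circ:\log f\in V\}$, with closure $\Mb\subseteq\Delta$. The toric ideal $I_\MM$ is generated by the binomials $p^u-p^v$ with $u-v\perp V$. A \emph{Markov basis} is a set of binomials generating $I_\MM$. We use two standard facts.
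\begin{itemize}
\item[(L1)] $\Mb$ is the zero set of $I_\MM$ in $\Delta$ \cite[Theorem 3.2]{GMS06}.
\item[(L2)] For each $u\in\Delta$ there is a unique $\hat u\in\Mb$ with $\hat u-u\perp V$. It is the MLE for the empirical distribution $u$ (Birch's theorem; see \cite[Ch.~4]{L96}).
\end{itemize}
By uniqueness and compactness, $u\mapsto\hat u$ is continuous. The MLE is \emph{rational} if this map agrees with a rational map on a dense open subset of $\Delta$.

We write $\Sat(\MM)$ for the set of saturated statements that hold throughout $\MM$, and $\BB(\MM)\subseteq I_\MM$ for the set of their nonzero binomials. A context $c$ is a \emph{context of $\MM$} if $\one_c\in V$. This includes $\RR$ and all contexts fixing one coordinate. A distribution $f\in\Delta$ \emph{factorizes according to $\MM$} if there are weights $\theta_c\ge0$, indexed by the contexts of $\MM$, such that
\[
f(x)=\prod_{c\ni x}\theta_c\qquad\text{for all }x\in\RR.
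\]
Perturbing the zero weights shows that such an $f$ lies in $\Mb$.

\subsection{Chordal graphs}
A \emph{hole} is an induced cycle of length at least four, and a graph is \emph{chordal} if it has none. Cliques need not be maximal. Components are regarded as vertex sets, and $N(A)$ is the set of vertices outside $A$ with a neighbor in $A$. A component $A$ of $G-S$ is \emph{full} if $N(A)=S$. We call $S$ a \emph{separator} if $G-S$ has at least two full components. A vertex ordering is \emph{perfect} if the earlier neighbors of each vertex form a clique; a graph has such an ordering if and only if it is chordal. The following facts about a chordal graph $G$ are standard \cite{BP93,L96}.
\begin{itemize}
\item[(C1)] Every separator is a clique.
\item[(C2)] If $S$ is a clique and $A$ is a full component of $G-S$, there is a maximal clique $K$ with $S\subsetneq K\subseteq S\cup A$. Hence, if $K$ is a maximal clique and $A$ is a component of $G-K$, then $N(A)\neq K$ and $N(A)$ is a separator.
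\item[(C3)] The maximal cliques have an ordering $K_1,\dots,K_m$ with the following property. Put $U_t=K_1\cup\dots\cup K_t$. For $t\ge2$ the set $S_t=K_t\cap U_{t-1}$ is a separator, and it separates $K_t\setminus S_t$ from $U_{t-1}\setminus S_t$ in $G$.
\item[(C4)] If $1,\dots,n$ is a perfect ordering and $A$ is the component of $k$ in $G-[k-1]$, then $N(A)=N(k)\cap[k-1]$.
\end{itemize}
For (C2), apply the Helly property in a clique tree to the subtree of cliques meeting $A$ and the subtrees of cliques containing the vertices of $S$. For (C4), a shortest path from $k$ through $A$ to a vertex of $N(A)$ has no interior vertex, since the largest one could be skipped.

\subsection{Balanced CStrees}
Following \cite{DS}, a CStree $\TT$ with variable order $1,\dots,n$ is given by sets $\pa_x(k)\subseteq[k-1]$, for $x\in\RR$ and $k\in[n]$, such that
\begin{equation}\label{eq:stage}
\pa_z(k)=\pa_x(k)\quad\text{whenever $z$ agrees with $x$ on $\pa_x(k)$.}
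\end{equation}
The nodes of $\TT$ are the initial segments of outcomes. The stage of $x_{[k-1]}$ consists of the nodes of the same length that agree with it on $\pa_x(k)$. The $k$th edge on the path to $x$ carries an indeterminate $\theta_k(x)$, and $\theta_l(z)=\theta_k(x)$ exactly when $l=k$ and $z$ agrees with $x$ on $\pa_x(k)\cup\{k\}$. The model $\MM(\TT)$ consists of the $f\in\Delta^\circ$ satisfying the \emph{stage statements} $X_k\ind X_{[k-1]\setminus P}\mid X_P=x_P$, where $P=\pa_x(k)$. Equivalently, $f(x)=\prod_kf(x_k\mid x_{\pa_x(k)})$.

For a node $v$, let $t(v)$ be the sum, over all paths from $v$ to a leaf, of the product of the edge labels. The tree is \emph{balanced} if $t(vs)t(wr)=t(vr)t(ws)$ for all nodes $v,w$ in a common stage and all values $s,r$ of the next variable. A \emph{decomposable CSmodel} is the model of a balanced CStree, for some order of the variables.

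\section{Chordal CSmodels in three and four variables}\label{sec:examples}

Let $\GG=(G_x)_{x\in\RR}$ be a family of graphs on $[n]$, and write $N_x$ for neighborhoods in $G_x$. Let $\MM(\GG)$ be the set of positive distributions satisfying
\begin{equation}\label{eq:pair}
X_i\ind X_j\mid X_{[n]\setminus\{i,j\}}=x_{[n]\setminus\{i,j\}}
\end{equation}
for every $x$ and every non-edge $ij$ of $G_x$. This is a log-linear model. Its space $V(\GG)$ consists of the functions that, on each of the contexts in \eqref{eq:pair}, are a function of the $i$th coordinate plus a function of the $j$th.

\begin{definition}
The family $\GG$ is \emph{consistent} if $N_z(i)=N_x(i)$ whenever $z$ agrees with $x$ on $N_x(i)$. A \emph{chordal CSmodel} is a model $\MM(\GG)$, where $\GG$ is a consistent family of chordal graphs.
\end{definition}

\begin{definition}
The \emph{outcome graph} $G_x$ of a log-linear model $\MM$ has the edge $ij$ unless \eqref{eq:pair} holds throughout $\MM$. A \emph{clique context} is a context $\ctx{x_K}$ where $K$ is a maximal clique of $G_x$. The model is \emph{graphical} if all clique contexts are contexts of $\MM$.
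\end{definition}

If $\GG$ is the family of outcome graphs of $\MM$, then $\MM\subseteq\MM(\GG)$. We also have
\begin{equation}\label{eq:clique}
\text{if $\ctx{x_K}$ is a context of $\MM$, then $K$ is a clique of $G_x$.}
\end{equation}
Indeed, for distinct $i,j\in K$ the indicator of $\ctx{x_K}$ restricts on the context in \eqref{eq:pair} to the indicator of one point, which is not additive.

\begin{example}\label{ex:new}
Let $n=4$ and $d_1=3$. Consider the model defined by
\[
X_3\ind X_4\mid X_2,X_1=1,\qquad X_2\ind X_4\mid X_3,X_1=2,\qquad X_2\ind X_3\mid X_4,X_1=3.
\]
It is $\MM(\GG)$, where $G_x$ is the complete graph minus the edge $34$, $24$ or $23$, according to $x_1$. These graphs are chordal. The family is consistent because it depends only on $x_1$, and $1$ is always adjacent to all other vertices. The last vertex in a perfect ordering of $G_x$ must be an end of the missing edge, and the three missing edges have no common end. By Lemma~\ref{lem:chordal} and Theorem~\ref{thm:cstree}, this chordal CSmodel is not a decomposable CSmodel for any order of the variables.
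\end{example}

\begin{example}
The binary model defined by $X_2\ind X_3\mid X_1=1$ and $X_1\ind X_3\mid X_2=1$ is a decomposable stratified graphical model in the sense of \cite{NPKC14}. Vertex $3$ is isolated in $G_{110}$. It is not isolated in $G_{000}$, because the distribution of $X_3$ given $X_1X_2=00$ is unconstrained. So the outcome graphs are chordal but not consistent. By Theorem~\ref{thm:main} and Lemma~\ref{lem:consistent}, both conclusions of \cite[Theorem 1.1]{ADV} fail for this model.
\end{example}

\begin{example}\label{ex:bowtie}
Let $\MM$ be the binary model defined by $X_1\ind X_3\mid X_2X_4=00$ and $X_2\ind X_4\mid X_1X_3=00$. These statements generate the ideal
\[
J=(p_{1000}p_{0010}-p_{0000}p_{1010},\ \ p_{0100}p_{0001}-p_{0000}p_{0101}).
\]
If $R$ is a domain and $0\ne r\in R$, then $R[s,t]/(st-r)$ is a domain. Applying this twice shows that $J$ is prime of height two. Since $I_\MM\supseteq J$ is also prime of height two, $J=I_\MM$. Thus $\BB(\MM)$ is a Markov basis. No other statement \eqref{eq:pair} has its binomial in $J$, so $G_{0000}$ is the four-cycle $1234$. Hence $\MM$ is not a chordal CSmodel. Its outcome graphs are the four graphs that contain this cycle.

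Now let $\MM'$ be defined by $X_1\ind X_3\mid X_4,X_2=0$ and $X_2\ind X_4\mid X_3,X_1=0$. It contains the graphical model of the four-cycle, and $X_1X_2X_3=111$ and $X_1X_2X_4=111$ are contexts of $\MM'$. So its outcome graphs contain the cycle, with the chord $13$ exactly when $x_2=1$ and the chord $24$ exactly when $x_1=1$. This family is consistent and consists of the same four graphs. But $\BB(\MM')$ is not a Markov basis, by Lemma~\ref{lem:holes}(1) with $x=0000$.
\end{example}

\section{Combinatorial properties of chordal CSmodels}\label{sec:comb}

The graphs of a consistent family change with the outcome. We show that their components do not, and that in the chordal case their maximal cliques and separators persist as well.

\subsection{Components, cliques and separation}

\begin{lemma}\label{lem:step}
A family $\GG$ is consistent if and only if the following holds whenever $D(x,z)=\{k\}$: we have $N_x(k)=N_z(k)$, and every edge in exactly one of $G_x,G_z$ has both ends in $N_x(k)$.
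\end{lemma}
\begin{proof}
The condition says that changing a coordinate $k\notin N_x(i)$, possibly $k=i$, leaves $N_x(i)$ unchanged. Now change one coordinate at a time.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\GG$ be consistent.
\begin{enumerate}
\item If $x_S=z_S$, then $G_x-S$ and $G_z-S$ have the same components, and $N_x(A)=N_z(A)$ for each component $A$.
\item If $A,B,C$ partition $[n]$ and $G_x$ has no edge between $A$ and $B$, then $X_A\ind X_B\mid X_C=x_C$ holds in $\MM(\GG)$.
\item If $K$ is a clique of $G_z$ for all $z\in\ctx{x_K}$, then $\ctx{x_K}$ is a context of $\MM(\GG)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume $D(x,z)=\{k\}$ with $k\notin S$. By Lemma~\ref{lem:step}, an edge $ab$ of one graph is either an edge of the other or can be replaced there by the path $a,k,b$. This gives both claims.

(2) By (1), no $G_z$ with $z\in\ctx{x_C}$ has an edge between $A$ and $B$. Let $g\in V(\GG)$. On $\ctx{x_C}$, the increment of $g$ under a change of one coordinate in $A$ is therefore unaffected by changing any coordinate in $B$. So $g(z)$ is there a function of $z_A$ plus a function of $z_B$.

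(3) Let $ij$ be a non-edge of $G_y$ and put $Q=\ctx{y_{[n]\setminus\{i,j\}}}$. Then $ij$ is a non-edge throughout $Q$. If $i,j\in K$, it follows that $Q$ misses $\ctx{x_K}$. Otherwise the indicator of $\ctx{x_K}$ depends on at most one coordinate on $Q$.
\end{proof}

\begin{lemma}\label{lem:chordal}
Let $\GG$ be a consistent family of chordal graphs. If $K$ is a maximal clique or a separator of $G_x$, then $\ctx{x_K}$ is a context of $\MM(\GG)$. In particular, the outcome graphs of $\MM(\GG)$ are the graphs $G_x$, and $\MM(\GG)$ is graphical.
\end{lemma}
\begin{proof}
We check the hypothesis of Lemma~\ref{lem:comp}(3). A separator $K$ of $G_x$ remains a separator throughout $\ctx{x_K}$ by Lemma~\ref{lem:comp}(1), so it remains a clique by (C1).

Let $D(x,z)=\{k\}$. Suppose that $L$ is a clique of $G_x$, that $k\notin L$, and that some $i\in L$ is not adjacent to $k$. We claim that $L$ is a clique of $G_z$. If an edge $jl$ of $L$ were missing in $G_z$, then $j,l\in N_z(k)$ by Lemma~\ref{lem:step}. The edges $ij$ and $il$ survive because $i\notin N_x(k)$. So $i,j,k,l$ would be a hole of $G_z$, which proves the claim.

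If $K$ is a maximal clique of $G_x$ and $k\notin K$, the claim shows that $K$ is a clique of $G_z$. A larger clique of $G_z$ could not contain $k$, so it would be a clique of $G_x$ by the claim with $x$ and $z$ exchanged. Hence $K$ is maximal in $G_z$. By iteration, $K$ is a maximal clique throughout $\ctx{x_K}$.

Each edge of $G_x$ lies in a maximal clique, so the last assertion follows from \eqref{eq:clique}.
\end{proof}

\begin{theorem}\label{thm:sep}
Let $\MM$ be a chordal CSmodel, let $x\in\RR$, and let $A,B,C\subseteq[n]$ be disjoint. Then $X_A\ind X_B\mid X_C=x_C$ holds throughout $\MM$ if and only if $C$ separates $A$ from $B$ in $G_x$.
\end{theorem}
\begin{proof}
If $C$ separates $A$ from $B$, enlarge $A$ and $B$ to complementary unions of components of $G_x-C$, apply Lemma~\ref{lem:comp}(2), and marginalize.

Otherwise let $v_0,\dots,v_m$ be a shortest path from $A$ to $B$ in $G_x-C$. For each $t\in[m]$ choose a maximal clique $K_t\supseteq\{v_{t-1},v_t\}$; it contains no other vertex of the path. We build a factorizing distribution $f$. Zero weights on contexts that fix one coordinate force $X_i=x_i$ off the path, and confine each $X_{v_t}$ to $x_{v_t}$ and one other value. Give weight $2$ to each $\ctx{x_{K_t}}$ and normalize. Then $f(x_C)=1$, and the joint distribution of $X_{v_0}$ and $X_{v_m}$ is proportional to $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^m$, which has rank two. The statement fails at $f\in\Mb$, and hence somewhere in $\MM$.
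\end{proof}

\subsection{Decomposable CSmodels and chordal CSmodels}

\begin{proof}[Proof of Theorem~\ref{thm:cstree}]
For a CStree $\TT$ with order $1,\dots,n$, let $G_x$ be the graph that joins each $k$ to $\pa_x(k)$. Call $\TT$ \emph{perfect} if $1,\dots,n$ is a perfect ordering of every $G_x$.

\emph{A balanced CStree is perfect.} Suppose that $i,k\in\pa_x(l)$, $i<k$, and $i\notin\pa_x(k)$. Let $v=x_{[k-1]}$, and let $w$ differ from $v$ in coordinate $i$ only. Then $v$ and $w$ are in a common stage. Take $s=x_k$ and $r\ne s$. The label $\theta_l(x)$ occurs in $t(vs)$, but in neither $t(vr)$ nor $t(ws)$. So $\TT$ is not balanced.

\emph{If $\TT$ is perfect, then $\GG$ is consistent and $\MM(\TT)=\MM(\GG)$.} Let $D(x,z)=\{j\}$. By \eqref{eq:stage}, the sets $\pa_x(l)$ and $\pa_z(l)$ are equal unless both contain $j$. Hence $N_x(j)=N_z(j)$. If $m$ lies in just one of these two sets, then $l$ is adjacent to $j$, and so is $m$ because that set is a clique. By Lemma~\ref{lem:step}, $\GG$ is consistent. For $f\in\MM(\TT)$, the function $\log f$ is a linear combination of the indicators of the contexts $\ctx{x_{\pa_x(k)\cup\{k\}}}$. These are contexts of $\MM(\GG)$ by \eqref{eq:stage} and Lemma~\ref{lem:comp}(3), so $f\in\MM(\GG)$. Conversely, the stage statements hold in $\MM(\GG)$ by (C4) and Theorem~\ref{thm:sep}.

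This proves one inclusion. For the other, let $\GG$ be consistent with common perfect ordering $1,\dots,n$, and put $\pa_x(k)=N_x(k)\cap[k-1]$. Let $P=\pa_x(k)$, and let $A$ be the component of $k$ in $G_x-[k-1]$. By (C4), $A$ is a full component of $G_x-P$. If $z_P=x_P$, it is also a full component of $G_z-P$, by Lemma~\ref{lem:comp}(1). It is then the component of $k$ in $G_z-[k-1]$, so $\pa_z(k)=P$ by (C4). Thus \eqref{eq:stage} holds, and we obtain a perfect CStree $\TT$ with $\MM(\TT)=\MM(\GG)$. The homogeneous ideal of this model is toric, and a staged tree with toric ideal is balanced \cite[Theorem 10]{DG20}.
\end{proof}

\begin{remark}
For a balanced CStree our conventions agree with those of \cite{ADV}. A factorization according to $\TT$ is a factorization according to $\MM(\TT)$. Conversely, a distribution that factorizes according to $\MM(\TT)$ satisfies the stage statements, so it factorizes according to $\TT$ by the chain rule.

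Moreover, all of $\Sat(\MM(\TT))$ is derivable from the stage statements by the CSI axioms listed in \cite{ADV}. By absorption and intersection it suffices to derive \eqref{eq:pair} for non-adjacent $i<j$. We derive $X_i\ind X_j\mid X_{[l]\setminus\{i,j\}}=x_{[l]\setminus\{i,j\}}$ by induction on $l$. The case $l=j$ follows from a stage statement. For $l>j$, as $x_i,x_j$ vary, no set $\pa_x(l)$ contains both $i$ and $j$. Since stages are disjoint, one of the two, say $i$, lies in none of these sets. So $X_i$ is independent of $X_l$ given $X_j$ in the context $x_{[l-1]\setminus\{i,j\}}$. Contraction, weak union and specialization complete the step.
\end{remark}

\section{Algebraic characterization of chordal context-specific models}\label{sec:algebra}

\subsection{Setup}
The junction tree formula holds in a chordal CSmodel one outcome at a time.

\begin{lemma}\label{lem:product}
Let $\MM$ be a chordal CSmodel, and let $f\in\Delta$ satisfy $\Sat(\MM)$. For $x\in\RR$, order the maximal cliques of $G_x$ as in \textup{(C3)}. Then
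\[
f(x)\prod_{t=2}^mf(x_{S_t})=\prod_{t=1}^mf(x_{K_t}).
\]
In particular, if $f(x)=0$, then $f$ vanishes on a clique context containing $x$.
\end{lemma}
\begin{proof}
By (C3) and Lemma~\ref{lem:comp}(2), $f$ satisfies a saturated statement with context $\ctx{x_{S_t}}$ that has $K_t\setminus S_t$ and $U_{t-1}\setminus S_t$ on opposite sides. Marginalizing gives $f(x_{U_t})f(x_{S_t})=f(x_{U_{t-1}})f(x_{K_t})$. Now use induction on $t$.
\end{proof}

\begin{corollary}\label{cor:mle}
A chordal CSmodel has the rational MLE
\[
\hat u(x)=\prod_{t=1}^mu(x_{K_t})\Big/\prod_{t=2}^mu(x_{S_t}),\qquad u\in\Delta^\circ.
\]
\end{corollary}
\begin{proof}
By (L2) and Lemma~\ref{lem:chordal}, $u$ and $\hat u$ give equal probabilities to each $\ctx{x_{K_t}}$ and each $\ctx{x_{S_t}}$. Apply Lemma~\ref{lem:product} to $\hat u$.
\end{proof}

Both directions of Theorem~\ref{thm:main} pass through the following property of a model $\MM$.
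\begin{itemize}
\item[(P)] If $g\in V$ is nonnegative and $g(x)>0$, then $x\in c\subseteq\supp(g)$ for some context $c$ of $\MM$.
\end{itemize}

\begin{lemma}\label{lem:P}
If every element of $\Mb$ factorizes, then \textup{(P)} holds and $V$ is spanned by the indicators of the contexts of $\MM$. If $\MM$ is a chordal CSmodel, both conclusions hold with clique contexts alone.
\end{lemma}
\begin{proof}
Let $g$ and $x$ be as in (P). If $g$ has no zeros, any context of $\MM$ through $x$ will do. Otherwise let $f$ be the uniform distribution on the zeros of $g$. It is the limit of the distributions proportional to $e^{-\lambda g}$ as $\lambda\to\infty$, so $f\in\Mb$. Since $f(x)=0$, a factorization of $f$ gives a context of $\MM$ through $x$ on which $f$ vanishes. In a chordal CSmodel, Lemma~\ref{lem:product} gives a clique context with this property. This proves (P).

Subtracting a suitable multiple of $\one_c$ from $g$ keeps it nonnegative and shrinks its support. So every nonnegative $g\in V$ is a combination of such indicators. The nonnegative elements span $V$, because $V$ contains the constants.
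\end{proof}

\subsection{Main results}
A chordal CSmodel may have no suitable order of its variables. In its place we construct a tree that reveals one clique context at each step.

\begin{theorem}\label{thm:gb}
If $\MM$ is a chordal CSmodel, then $\BB(\MM)$ is a Gr\"obner basis of $I_\MM$ for some degree reverse lexicographic order.
\end{theorem}
\begin{proof}
We build a rooted tree whose nodes are contexts $\ctx{x_W}$ with the following property:
\begin{equation}\label{eq:inv}
\text{for each component $A$ of $G_x-W$, the set $\ctx{x_{N_x(A)}}$ is a context of $\MM$.}
\end{equation}
By Lemma~\ref{lem:comp}(1), this does not depend on the representative $x$. The root is $\RR$, for which every $N_x(A)$ is empty.

At a node $\ctx{x_W}$ with $W\ne[n]$, choose a component $A$ and put $S=N_x(A)$. We claim that $\ctx{x_S}$ has a partition into clique contexts $\ctx{z_K}$ with $S\subsetneq K\subseteq S\cup A$. By \eqref{eq:clique} and (C2), there is one such context $\ctx{x_L}$. The function $\one_{\ctx{x_S}}-\one_{\ctx{x_L}}$ lies in $V$ and takes the values $0$ and $1$. By Lemma~\ref{lem:P}, we can remove clique contexts from its support one at a time until nothing is left. Each removed context $\ctx{z_K}$ lies in $\ctx{x_S}$, so $K\supseteq S$ and $z_S=x_S$. It misses $\ctx{x_L}$, so $K$ meets $L\setminus S\subseteq A$. As $A$ is a component of $G_z-S$, the clique $K\setminus S$ lies in $A$. This proves the claim.

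Call the parts of this partition \emph{cells}. The children of the node are its intersections with the cells. They partition the node, and each fixes a strictly larger set $W\cup K$. To check \eqref{eq:inv} for a child, let $y$ lie in it. A component $A'$ of $G_y-(W\cup K)$ is either a component of $G_y-W$ or is contained in $A$. In the first case the condition is inherited. In the second, $N_y(A')\subseteq K$, so $A'$ is a component of $G_y-K$. The clique $K$ is maximal in $G_y$ by the proof of Lemma~\ref{lem:chordal}. So $N_y(A')$ is a separator by (C2), and Lemma~\ref{lem:chordal} applies.

The leaves are the single outcomes. Order the children of each node arbitrarily, and order the leaves from left to right. Use the degree reverse lexicographic order in which $p_x<p_y$ whenever $x<y$.

Let $p^u-p^v\in I_\MM$ have disjoint supports and leading term $p^u$. It suffices to find an element of $\BB(\MM)$ whose leading term divides $p^u$. Put $x=\min\supp(v)$ and $y=\min\supp(u)$, so that $x<y$. Let $\ctx{x_W}$ be the last node containing both, let $A$ and $S$ be the sets chosen there, and let $c$ be the cell containing $x$. Then $y\notin c$. Since $\one_c\perp u-v$ and $v(x)>0$, there is some $z\in\supp(u)\cap c$. We have $y<z$ and $y_S=z_S$.

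Swap the coordinates in $A$ between $y$ and $z$, and call the results $y'$ and $z'$, where $y'_A=z_A$. The cell $c$ fixes only coordinates in $S\cup A$, so $y'\in\ctx{x_W}\cap c$. Hence $y'<y<z$. The binomial $p_yp_z-p_{y'}p_{z'}$ is therefore nonzero, and its leading term $p_yp_z$ divides $p^u$. It lies in $\BB(\MM)$ by Lemma~\ref{lem:comp}(2).
\end{proof}

For the converse we assume nothing about independence. Consistency, chordality and the defining statements all come from (P).

\begin{proposition}\label{prop:converse}
A log-linear model with property \textup{(P)} is a chordal CSmodel.
\end{proposition}
\begin{proof}
Let $H_x$ join $i$ and $j$ if some context of $\MM$ contains $x$ and fixes both. In this proof $N_x$ refers to $H_x$.

\emph{Step 1: the family $\HH$ is consistent.} Let $c=\ctx{x_K}$ be a context of $\MM$, let $i\in K$, and let $z_i=x_i$. We claim that
\begin{equation}\label{eq:key}
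z\in c\qquad\text{or}\qquad N_z(i)\cap D(x,z)\ne\varnothing.
\end{equation}
If $z\notin c$, apply (P) to $\one_{\ctx{x_i}}-\one_c$ at $z$. The resulting context lies in $\ctx{x_i}$, so it fixes $i$. It does not contain $x$, so it fixes an element of $D(x,z)$. This proves \eqref{eq:key}.

Suppose first that $D(x,z)=\{k\}$ and $i\in N_x(k)$. Apply \eqref{eq:key} to a context of $\MM$ through $x$ that fixes $i$ and $k$. This gives $k\in N_z(i)$. By symmetry $N_x(k)=N_z(k)$, so a neighborhood does not depend on the value of its own vertex.

It remains to treat $z$ agreeing with $x$ on $N_x(i)\cup\{i\}$. A context of $\MM$ through $x$ that fixes $i$ fixes only elements of this set, so it contains $z$. A context of $\MM$ through $z$ that fixes $i$ contains $x$, by \eqref{eq:key} with $x$ and $z$ exchanged. Hence $N_z(i)=N_x(i)$.

\emph{Step 2: each $H_x$ is chordal.} Let $\varepsilon_i\in V$ be the indicator of $\{z:z_i\ne x_i\}$. Suppose $H_x$ has a hole with vertex set $Y$, and put $E=\ctx{x_{[n]\setminus Y}}$. A context of $\MM$ through $x$ fixes a clique of $H_x$, so the vertices it fixes in $Y$ lie in one edge of the hole. For each edge $ij$ of the hole, a context witnessing this edge thus has the indicator $(1-\varepsilon_i)(1-\varepsilon_j)$ on $E$. It follows that $|\varepsilon_i-\varepsilon_j|=\varepsilon_i+\varepsilon_j-2\varepsilon_i\varepsilon_j$ agrees on $E$ with an element of $V$.

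For $z\in E$, let $\delta(z)$ be the set of edges $ij$ of the hole with $\varepsilon_i(z)\ne\varepsilon_j(z)$. It has even size. Fix a set $T$ of three edges of the hole. The function $|T\mathbin{\triangle}\delta(z)|-1$ is nonnegative on $E$ and agrees there with some $h\in V$. For large $\lambda$, the function $g=h+\lambda\sum_{k\notin Y}\varepsilon_k$ is nonnegative on $\RR$, and $g(x)=2$.

Given an edge $ij$ of the hole, choose two edges of $T$ other than $ij$. There is some $z\in E$ such that $\delta(z)$ consists of these two edges and $z_i=x_i$, $z_j=x_j$. Then $g(z)=0$. So every context of $\MM$ through $x$ contains a zero of $g$, contrary to (P).

\emph{Step 3: $V=V(\HH)$.} As in Lemma~\ref{lem:P}, property (P) implies that $V$ is spanned by indicators of contexts of $\MM$. These lie in $V(\HH)$ by Lemma~\ref{lem:comp}(3). By Lemma~\ref{lem:P} for $\MM(\HH)$, it remains to show that $\ctx{x_K}$ is a context of $\MM$ whenever $K$ is a maximal clique of $H_x$.

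Let $Z$ be the set of $z$ such that $D(x,z)\subseteq K$ and $|D(x,z)|\ge2$. For $z\in Z$, the set $D(x,z)$ is connected in $H_x$, hence in $H_z$ by Lemma~\ref{lem:comp}(1). So some context $c_z$ of $\MM$ contains $z$ and fixes two elements of $D(x,z)$. Every outcome in $c_z$ differs from $x$ in at least two coordinates. Put
\[
g=1-\sum_{i\in K}\varepsilon_i+n\sum_{k\notin K}\varepsilon_k+n\sum_{z\in Z}\one_{c_z}\in V.
\]
Then $g\ge0$ and $g(x)=1$, while $g(z)=0$ whenever $D(x,z)$ is a single element of $K$. The context through $x$ provided by (P) must therefore fix all of $K$. It fixes a clique of $H_x$, so it equals $\ctx{x_K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). The Gr\"obner basis statement is Theorem~\ref{thm:gb}, as both terms of a nonzero binomial \eqref{eq:swap} are squarefree. A factorizing distribution lies in $\Mb$ and so satisfies $\Sat(\MM)$.

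Conversely, let $f\in\Delta$ satisfy $\Sat(\MM)$. By Theorem~\ref{thm:gb} and (L1), $f\in\Mb$. The restrictions of elements of $V$ to $\supp(f)$ form a linear space, hence a closed set, so $\log f$ agrees on $\supp(f)$ with some $h\in V$. By Lemma~\ref{lem:P}, write $h=\sum_c\lambda_c\one_c$ as a sum over clique contexts. Give a clique context $c$ the weight $0$ if $f$ vanishes on it, and the weight $e^{\lambda_c}$ otherwise. Give all other contexts weight $1$. The resulting product equals $f$ on $\supp(f)$, and it vanishes elsewhere by Lemma~\ref{lem:product}. This proves (2).

Limits of distributions in $\MM$ satisfy $\Sat(\MM)$, so (2) implies (3). Finally, (3) implies (1) by Lemma~\ref{lem:P} and Proposition~\ref{prop:converse}.
\end{proof}

Choosing other contexts, or allowing unsaturated statements, gives no further cases.

\begin{corollary}
Let $\mathcal F$ be any set of contexts and $\mathcal C$ any collection of CSI statements. Suppose that $f\in\Delta$ satisfies $\mathcal C$ if and only if it is proportional to a product of nonnegative weights on the contexts in $\mathcal F$. Then the positive distributions satisfying $\mathcal C$ form a chordal CSmodel.
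\end{corollary}
\begin{proof}
They form a log-linear model $\MM$ containing all positive product distributions, and the members of $\mathcal F$ are contexts of $\MM$. Every element of $\Mb$ satisfies $\mathcal C$, so it factorizes. Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Markov bases and maximum likelihood estimation}
From now on $\MM$ is any log-linear model and $\GG$ is its family of outcome graphs.

\begin{lemma}\label{lem:consistent}
If $\MM$ is graphical, or if $\BB(\MM)$ is a Markov basis, then $\GG$ is consistent.
\end{lemma}
\begin{proof}
Adjacency of two vertices never depends on their own values. It therefore suffices to show the following for distinct $i,j,k$: if $j,k\notin N_x(i)$ and $D(x,z)=\{k\}$, then $j\notin N_z(i)$.

Suppose $\MM$ is graphical and $j\in N_z(i)$. A maximal clique of $G_z$ containing $i$ and $j$ omits $k$, so its context contains $x$. Then $j\in N_x(i)$ by \eqref{eq:clique}, a contradiction.

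Suppose $\BB(\MM)$ is a Markov basis. Write the elements of $Q=\ctx{x_{[n]\setminus\{i,j,k\}}}$ as triples $(a,b,e)$ of values of $X_i,X_j,X_k$. For $g\in V$ and $a\ne a'$, put $r(b,e)=g(a,b,e)-g(a',b,e)$. By assumption, $r(b,x_k)=r(x_j,x_k)=r(x_j,e)$ for all $b,e$. Taking $b\ne x_j$ and $e\ne x_k$, we get
\[
p_{(a,b,x_k)}\,p_{(a',x_j,e)}-p_{(a',b,x_k)}\,p_{(a,x_j,e)}\in I_\MM.
\]
The first monomial must be a term of an element of $\BB(\MM)$. The context of the corresponding statement contains $Q$, and the statement puts $j$ or $k$ on the side opposite to $i$. In the first case, $r$ does not depend on $b$. In the second it does not depend on $e$, and so it is constant. This holds for all $g,a,a'$, so $j\notin N_z(i)$.
\end{proof}

\begin{lemma}\label{lem:swaps}
Let $\GG$ be consistent. Up to sign, the elements of $\BB(\MM)$ with the term $p_yp_z$ are exactly the binomials obtained by swapping a nonempty proper union of components of the induced graph $G_y[D(y,z)]$. If $\MM$ is defined by saturated statements, then $\MM=\MM(\GG)$.
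\end{lemma}
\begin{proof}
If $X_A\ind X_B\mid X_C=y_C$ lies in $\Sat(\MM)$, then $G_y$ has no edge between $A$ and $B$. Conversely, if there is no such edge, the statement holds in $\MM(\GG)\supseteq\MM$ by Lemma~\ref{lem:comp}(2). Both claims follow.
\end{proof}

We now extract two obstructions from a hole $v_1,\dots,v_m$ of $G_x$. Split it into the four blocks $B_s=\{v_s\}$ for $s\le3$ and $B_4=\{v_4,\dots,v_m\}$. Choose $x'\in\RR$ differing from $x$ in every coordinate. For $T\subseteq[4]$, let $x^T$ agree with $x'$ on the blocks indexed by $T$ and with $x$ elsewhere. We write subsets as strings and abbreviate $p_{x^T}$ to $p_T$. Put
\[
F=\{x^T:T\subseteq\{1,3\}\text{ or }T\subseteq\{2,4\}\}.
\]
For $t>0$, let $f_t$ be the distribution supported on $F$ with $f_t(x^T)=t^{|T|}/(1+4t+2t^2)$.

\begin{lemma}\label{lem:holes}
Let $\GG$ be consistent, with a hole as above.
\begin{enumerate}
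\item Suppose that every $G_{x^T}$ contains the edges of the hole, that $G_{x^4}$ has no edge between $B_1$ and $B_3$, and that $G_{x^3}$ has none between $B_2$ and $B_4$. Then $\BB(\MM)$ is not a Markov basis.
\item Every $f_t$ satisfies $\Sat(\MM)$.
\item If $f_t\in\Mb$ for all $t>0$, then the MLE of $\MM$ is not rational.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $g\in V$ and $T\subseteq\{1,2\}$, put
\[
\rho(T)=g(x^T)+g(x^{T\cup\{3,4\}})-g(x^{T\cup\{3\}})-g(x^{T\cup\{4\}}).
\]
Lemma~\ref{lem:comp}(2), applied to $B_1,B_3$ at $x$ and at $x^4$, gives $\rho(\{1\})=\rho(\varnothing)$. Applied to $B_2,B_4$ at $x$ and at $x^3$, it gives $\rho(\{2\})=\rho(\varnothing)$. Hence
\[
p_{2}\,p_{234}\,p_{13}\,p_{14}-p_{23}\,p_{24}\,p_{1}\,p_{134}\in I_\MM.
\]
Any two of the sets $2,234,13,14$ have symmetric difference $34$, $123$ or $124$. The corresponding unions of blocks are connected along the hole. By Lemma~\ref{lem:swaps}, no term of an element of $\BB(\MM)$ divides the first monomial. So $\BB(\MM)$ does not generate $I_\MM$.

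(2) Let $x^T,x^{T'}\in F$ be distinct and put $D=D(x^T,x^{T'})$. If $T\cap T'=\varnothing$, then $G_{x^T}[D]$ has the same components as $G_x[D]$, by Lemma~\ref{lem:comp}(1). It is connected unless $T\cup T'$ is $13$ or $24$, in which case its components are the two blocks. If $T\cap T'\ne\varnothing$, we may assume $T=\{s\}$ and $T'=\{s,s'\}$, where $B_s$ and $B_{s'}$ are non-adjacent in $G_x$. By consistency, $G_{x^T}[D]=G_x[B_{s'}]$, which is connected. By Lemma~\ref{lem:swaps}, the elements of $\BB(\MM)$ with a term supported on $F$ are, up to sign,
\begin{equation}\label{eq:two}
p_\varnothing p_{13}-p_1p_3\qquad\text{and}\qquad p_\varnothing p_{24}-p_2p_4.
\end{equation}
Both vanish at $f_t$, and all other elements of $\BB(\MM)$ vanish there term by term.

(3) For small $t>0$ put $\sigma=(t+t^2)/(1+4t+2t^2)$. Let $u_\sigma\in\Delta$ give mass $\sigma$ to each of $x^1,x^2,x^3,x^4$ and mass $1-4\sigma$ to $x$. Then $f_t-u_\sigma$ is $t^2/(1+4t+2t^2)$ times the sum of the exponent vectors of the binomials \eqref{eq:two}. So $\hat u_\sigma=f_t$ by (L2), and $t=\hat u_\sigma(x^1)/\hat u_\sigma(x)$.

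Suppose the MLE is rational. For $y\in\RR$ there are polynomials $P,Q$, with $Q(w)\ne0$ for some $w\in\Delta$, such that $Q(u)\hat u(y)=P(u)$. By continuity this holds on all of $\Delta$. Substitute $u=(1-\eta)u_\sigma+\eta w$. Then $Q$ becomes a nonzero polynomial in $\sigma$ and $\eta$. Divide by the largest power of $\eta$ that divides it, and let $\eta\to0$. This shows that $\hat u_\sigma(y)$ is a rational function of $\sigma$. Hence so is $t$. This is impossible, because $\sigma$ is a rational function of $t$ of degree two.
\end{proof}

Given surjections $\pi_i\colon[\tilde d_i]\to[d_i]$, the \emph{refinement} $\MM^\pi$ is the model on $\prod_i[\tilde d_i]$ defined by all statements $X_A\ind X_B\mid X_C=\tilde x_C$ such that $X_A\ind X_B\mid X_C=\pi(\tilde x)_C$ lies in $\Sat(\MM)$. Its linear space contains $g\circ\pi$ for every $g\in V$. Hence its outcome graph at $\tilde x$ is $G_{\pi(\tilde x)}$. This family is consistent if and only if $\GG$ is.

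\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Condition (1) implies (2), (4) and (5) by Lemma~\ref{lem:chordal}, Corollary~\ref{cor:mle} and Theorem~\ref{thm:gb}. A refinement of a chordal CSmodel is a chordal CSmodel by Lemma~\ref{lem:swaps}, so (1) also implies (3).

Assume (2). Then $\MM$ is defined by $\Sat(\MM)$. By Lemmas~\ref{lem:consistent} and~\ref{lem:swaps}, $\GG$ is consistent and $\MM=\MM(\GG)$. If some $G_x$ had a hole, then $f_t\in\Mb$ by Lemma~\ref{lem:holes}(2) and (L1). This contradicts Lemma~\ref{lem:holes}(3). So (1) holds.

Assume (3), and take the refinement that splits every value in two. By Lemma~\ref{lem:consistent} its outcome graphs are consistent. So $\GG$ is consistent, and $\MM=\MM(\GG)$. Suppose $G_x$ has a hole. Choose two lifts $\tilde x,\tilde x'$ of $x$ that differ in every coordinate. All the outcomes $\tilde x^T$ have the outcome graph $G_x$, so Lemma~\ref{lem:holes}(1) contradicts (3). Hence (1) holds.

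Finally, let $\MM$ be graphical, so that $\GG$ is consistent. If all $G_x$ are chordal, then $V(\GG)$ is spanned by indicators of clique contexts, by Lemma~\ref{lem:P}. So $V=V(\GG)$ and (1) holds. Otherwise choose a hole $v_1,\dots,v_m$ of minimum length among all outcome graphs, say in $G_x$. We show that (4) and (5) both fail.

We claim that this cycle is a hole of $G_z$ for every $z$ that agrees with $x$ off the cycle. It suffices to change one coordinate, say $v_2$. By Lemma~\ref{lem:step}, the only possible change in the induced subgraph is a new edge $v_1v_3$. If it appears, then $m=4$ by minimality. The triangle $v_1v_3v_4$ lies in a maximal clique $K$ of $G_z$, which omits $v_2$. Then $x\in\ctx{z_K}$, and $v_1v_3$ is an edge of $G_x$ by \eqref{eq:clique}. This contradiction proves the claim.

By the claim and Lemma~\ref{lem:holes}(1), $\BB(\MM)$ is not a Markov basis. Let $p_yp_z-p_{y'}p_{z'}$ be a nonzero quadratic binomial in $I_\MM$. Since $V$ contains all functions of one coordinate, $y',z'$ arise from $y,z$ by swapping a set $A\subseteq D(y,z)$. If $G_y$ had an edge between $A$ and $D(y,z)\setminus A$, a clique context through $y$ fixing this edge would contain neither $y'$ nor $z'$. This is impossible, as its indicator lies in $V$. So the binomial lies in $\BB(\MM)$ by Lemma~\ref{lem:swaps}. The quadrics in $I_\MM$ are spanned by such binomials, so (4) fails.

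Next, every $z\notin F$ lies in a context of $\MM$ that misses $F$. This is clear if some $z_i$ is not the $i$th coordinate of any element of $F$. Otherwise $z$ agrees with $x$ off the hole, and with $x$ or $x'$ at each vertex of the hole. Since $z\notin F$, either some edge inside $B_4$ has exactly one end in $D(x,z)$, or some edge between two blocks has both ends in $D(x,z)$. By the claim this is an edge of $G_z$. A clique context through $z$ fixing it misses $F$.

Now give weight $0$ to the contexts of $\MM$ that miss $F$, give weight $t$ to $\ctx{x'_{v_s}}$ for $s\in[4]$, and normalize. This is a factorization of $f_t$. So $f_t\in\Mb$, and (5) fails by Lemma~\ref{lem:holes}(3).
\end{proof}

\begin{remark}
All graphs on at most three vertices are chordal. For $n\le3$, Lemmas~\ref{lem:consistent} and~\ref{lem:swaps} therefore show that the Markov basis property alone characterizes chordal CSmodels. So Example~\ref{ex:bowtie} has the smallest possible number of variables.
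\end{remark}

\end{document}
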